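\documentclass[epj,final]{svjour}

\usepackage{amsfonts}
\usepackage{amsmath, amssymb}

\begin{document}
\title{Sign and size of the Lambda-effect in the tidal disruption of stars by black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{An exact expression is derived for the full loss-cone disruption rate in $\Lambda$-gravity, for a spherical isotropic stellar system of arbitrary density profile and to all orders in $\Lambda$. At a given stellar density the rate summed over all orbits decreases with $\Lambda$, while the rate supplied by orbits extending beyond about three tidal radii increases. The factor three is optimal. Two-sided bounds show that the increase is governed by the mean density of the galactic nucleus, and for typical parameters it exceeds the shift of the tidal radius by at least fifteen orders of magnitude. The $\Lambda$-term also strengthens the collisional refilling of the loss cone, and the increase persists in General Relativity with direct capture included. For rotating black holes the leading spin correction to the rate is obtained in closed form, without the equatorial approximation to the tidal field. A black hole mass is found above which a pulsar reaches the Kerr--de Sitter horizon intact at any orbital inclination.}

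\maketitle

\section{Introduction}

A star which passes near a massive black hole (BH) is destroyed if the difference of the BH's attraction across it exceeds its own gravity \cite{Hills,FR,GO,Rees}. The frequency of such events in galactic nuclei is given by loss-cone theory \cite{FR,LS,CK,MT,M}. In this paper we determine how that frequency depends on the cosmological constant $\Lambda$.

In the weak field $\Lambda$ enters through the radial acceleration \cite{MM,G}
\begin{equation}\label{force}
-\frac{GM(r)}{r^2}+\lambda r,\qquad \lambda=\frac{\Lambda c^2}{3},
\end{equation}
where $M(r)$ is the mass within $r$. Tidal disruption under this law ($\Lambda$-gravity) was studied by Stepanian, Khlghatyan and Gurzadyan \cite{SKG}. They inserted a modified binding energy and tidal radius into the flux of a power-law cusp, and concluded that $\Lambda$ raises the disruption rate. That calculation retains the distribution function of the $\Lambda=0$ cusp, which no longer generates the assumed density once $\Lambda\neq0$. Stellar self-gravity, relaxation, direct capture and spin do not enter its flux.

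Tidal fields in the presence of $\Lambda$ are analyzed in \cite{VS,KAdS}, and $\Lambda$ is known to damp the steady accretion of fluids \cite{KM,MMK}. For $\Lambda=0$ the tidal field of a rotating BH and the largest mass able to produce a flare are known \cite{Marck,Mum,XM}. The corresponding rates were computed by Monte Carlo methods in \cite{Kes}, and semi-analytically in \cite{X1,X2}, where the tide is evaluated in the equatorial plane and the disruption boundary is found numerically.

Below we hold the stellar density fixed, since it is the observed quantity, and let the distribution function respond to $\Lambda$. The rate then reduces to a single integral, Eqs.(\ref{flux}),(\ref{Z}), from which we obtain the sign and the size of the effect for any density profile, Eqs.(\ref{down}),(\ref{up}),(\ref{bounds}). The conclusion of \cite{SKG} turns out to hold for extended orbits and to be reversed for the total flux. We then include relaxation, the strong field and the spin, and finally turn to pulsars.

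\section{Tidal disruption of stars}

A star of mass $m_*$ and radius $r_*$ is regarded as disrupted when the tidal acceleration per unit length reaches $\kappa=Gm_*/(\eta^2r_*^3)$, where $\eta\sim1$ depends on its structure. The BH of mass $M$ and the $\Lambda$-term produce the stretching $2GM/r^3+\lambda$; as usual, the tide of the other stars is neglected. Hence the tidal radius obeys
\begin{equation}\label{rt}
r_t=\left(\frac{2GM}{\kappa-\lambda}\right)^{1/3},\qquad \frac{d\ln r_t}{d\lambda}=\frac{r_t^3}{6GM}.
\end{equation}
This is the radius given in \cite{SKG}, with $\Lambda c^2$ replaced by the value $\Lambda c^2/3$ which follows from Eq.(\ref{force}).

Consider a spherical system of radius $R$ and stellar number density $\nu(r)$. We write $M(r)=M+M_*(r)$ and $\Omega^2(r)=GM(r)/r^3$, and assume that
\begin{itemize}
\item[(i)] $M_*(r)/r^3\geq0$ does not increase outwards, and $M_*(r_t)\leq M/27$;
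\item[(ii)] the net force is attractive throughout, $0\leq\lambda<\Omega^2(R)$;
\item[(iii)] the stars have an isotropic, locally integrable distribution function $f\geq0$.
\end{itemize}
We vary $\lambda$ within a range where (i)--(iii) hold, keeping $\nu(r)$, $M(r)$ and $\kappa$ fixed.

Let $W_r=W(r)$ be twice the potential, so that $W'=2r(\Omega^2-\lambda)>0$. For $r<s$
\begin{equation}\label{D}
D(r,s)\equiv W_s-W_r=(s^2-r^2)\,[\omega^2(r,s)-\lambda],\qquad
\omega^2(r,s)=\frac{1}{s^2-r^2}\int_r^s2u\,\Omega^2(u)\,du .
\end{equation}
The function $\omega^2$ does not depend on $\lambda$. As a mean of the decreasing function $\Omega^2$, it decreases in both arguments and lies between $\Omega^2(s)$ and $\Omega^2(r)$.

The distribution function depends on $w=v^2+W$, which is twice the energy per unit mass, and
\begin{equation}\label{nu}
\nu=2\pi\int_W^{W_R}f(w)\sqrt{w-W}\,dw,\qquad
-\frac{d\nu}{dW}=\pi\int_W^{W_R}\frac{f(w)\,dw}{\sqrt{w-W}}\geq0 .
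\end{equation}
Eddington's inversion \cite{Edd} of the second relation, in integrated form, reads
\begin{equation}\label{Q}
Q(w)\equiv\int_w^{W_R}f(w')\,dw'=\frac{1}{\pi^2}\int_{W_s>w}\frac{|\nu'(s)|\,ds}{\sqrt{W_s-w}} .
\end{equation}
It is verified by substituting Eq.(\ref{nu}) on the right and using $\int_w^{w'}[(W-w)(w'-W)]^{-1/2}dW=\pi$.

Let $h(w)=J_{lc}^2$ be the squared loss-cone angular momentum. A full loss cone delivers $2\pi^2fh\,dw$ stars per unit time \cite{MT,M}. We label each energy by the apocentre of the radial orbit having that energy, and denote by $F(r)$ the rate due to all stars whose label exceeds $r$. Integration by parts and Eq.(\ref{Q}) give
\begin{equation}\label{flux}
F(r)=2\pi^2\int_{W_r}^{W_R}fh\,dw=\int_r^RZ(r,s)\,|\nu'(s)|\,ds,
\end{equation}
\begin{equation}\label{Zgen}
Z(r,s)=\frac{2h(W_r)}{\sqrt{W_s-W_r}}+2\int_{W_r}^{W_s}\frac{h'(w)\,dw}{\sqrt{W_s-w}} .
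\end{equation}
An orbit with a turning point at $r_t$ has exactly $h=r_t^2\,[w-W(r_t)]$. Therefore
\begin{equation}\label{Z}
Z(r,s)=2r_t^2\,\frac{A+2D}{\sqrt D},\qquad A=D(r_t,r),\quad D=D(r,s).
\end{equation}
The weight $|\nu'|$ in Eq.(\ref{flux}) is non-negative and independent of $\Lambda$. Any monotonicity of the elementary kernel $Z$ is thus inherited by the flux of every stellar system.

\section{Modified gravity}

We start with the total flux $F(r_t)$, the number of stars entering the tidal sphere per unit time when the cone is full at all energies. Here $A=0$ and $Z=4r_t^2\sqrt{D(r_t,s)}$. This kernel vanishes at $s=r_t$, so the motion of the lower limit in Eq.(\ref{flux}) does not contribute. The growth of $r_t$ can only reduce $D(r_t,s)$, and $\omega^2(r_t,s)<28GM/(27r_t^3)$ by (i). Eqs.(\ref{rt}),(\ref{D}) then give
\begin{equation*}
\frac{d\ln Z}{d\lambda}\leq\frac{r_t^3}{3GM}-\frac{1}{2(\omega^2-\lambda)}<\left(\frac13-\frac{27}{56}\right)\frac{r_t^3}{GM}<0 .
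\end{equation*}
Thus \emph{the total flux decreases with $\Lambda$ for every density profile},
\begin{equation}\label{down}
\frac{dF(r_t)}{d\Lambda}<0 .
\end{equation}

The total includes tightly bound orbits, which in real nuclei are depleted. To treat the extended orbits we fix $r$, with $\nu(r)>0$, and define
\begin{equation}\label{delta}
\delta=\frac{3r_t}{r}+\frac{v_*^2r_t}{GM},\qquad v_*^2=2\int_0^R\frac{GM_*(u)}{u^2}\,du .
\end{equation}
Suppose that $\delta\leq1$. Two estimates will be needed.

First, the BH contributes $2GMs/[r(r+s)]<2GM/r$ to $s^2\omega^2(r,s)$. With $\Omega_*^2=GM_*/u^3$, the distributed mass contributes at most $\int_r^s2u\Omega_*^2du+r^2\Omega_*^2(r)\leq\int_0^s2u\Omega_*^2du$. Hence
\begin{equation}\label{est1}
s^2\omega^2(r,s)<\frac{2GM}{r}+v_*^2<\frac{GM}{r_t}\,\delta .
\end{equation}
Second, $r\geq3r_t$ and $\lambda<\Omega^2(3r_t)$, so that by (i)
\begin{equation}\label{est2}
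A\geq GM\int_{r_t}^{3r_t}2u\left[\frac1{u^3}-\frac1{(3r_t)^3}\right]du=\frac{28\,GM}{27\,r_t}\geq r_t^2\,\Omega^2(r_t).
\end{equation}

The kernel depends on $\lambda$ both explicitly and through $r_t$. By Eq.(\ref{est2}) the latter dependence satisfies
\begin{equation}\label{dZrt}
0\leq\frac{\partial\ln Z}{\partial\ln r_t}=2-\frac{2r_t^2\,[\Omega^2(r_t)-\lambda]}{A+2D}\leq2 .
\end{equation}
For the former put $X=s^2-r^2$ and $Y=r^2-r_t^2$. Then $D=X(\omega^2-\lambda)$ and $A=A_0-\lambda Y$, where $A_0\geq2GM(1/r_t-1/r)$. Differentiating Eq.(\ref{Z}) at fixed $r_t$ we find
\begin{equation}\label{dZ}
\frac{\partial Z}{\partial\lambda}=\frac{r_t^2X}{D^{3/2}}\left[A_0-2\omega^2(s^2-r_t^2)+\lambda(2X+Y)\right].
\end{equation}
By the first inequality of Eq.(\ref{est1}) the bracket exceeds $2GM(1-\delta)/r_t\geq0$. Together with Eq.(\ref{dZrt}) this shows that \emph{the flux from extended orbits increases with $\Lambda$ for every density profile},
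\begin{equation}\label{up}
\frac{dF(r)}{d\Lambda}>0\qquad\text{if}\quad\delta\leq1 .
\end{equation}

When the BH dominates the potential, the condition is $r\geq3r_t$, and the factor 3 cannot be lowered. Indeed, take $M_*=0$, $r_t<r<3r_t$ and $\nu(s)\propto(1/s-1/R)^{3/2}$. This cusp has constant $f$ at $\lambda=0$. For small $\lambda$ its density remains convex in $W$, so (iii) holds. At $\lambda=0$ and $s\to\infty$ the bracket in Eq.(\ref{dZ}) tends to $2GM(1/r_t-3/r)<0$, while $D\to2GM/r$. Hence $dZ/d\lambda\sim-\mathrm{const}\cdot s^2$. Large $s$ then contribute to $dF/d\lambda$ a negative term of order $R^{1/2}$, and the remaining contribution stays bounded. So $dF/d\lambda<0$ for large $R$.

The size of the effect follows from the logarithmic derivative
\begin{equation}\label{log}
\frac{d\ln Z}{d\lambda}=\frac{1}{2(\omega^2-\lambda)}-\frac{2X+Y}{A+2D}+\frac{r_t^3}{6GM}\frac{\partial\ln Z}{\partial\ln r_t}.
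\end{equation}
Since $2X+Y<2s^2$ and $A>GM/r_t$, Eq.(\ref{est1}) shows that the second term is at most $4\delta$ times the first in magnitude. The third is non-negative and, by Eqs.(\ref{est1}),(\ref{dZrt}), at most $\delta$ times the first. We integrate from $0$ to $\lambda$, noting that $\delta$ grows with $\lambda$ and that $\omega^2(r,R)\leq\omega^2(r,s)\leq\Omega^2(r)$. For $\delta\leq1/4$ this gives
\begin{equation}\label{bounds}
\left[1-\frac{\lambda}{\Omega^2(r)}\right]^{-(1-4\delta)/2}\leq\frac{F_\Lambda(r)}{F_{\Lambda=0}(r)}\leq\left[1-\frac{\lambda}{\omega^2(r,R)}\right]^{-(1+\delta)/2}.
\end{equation}

Here $\lambda/\Omega^2(r)=2\rho_\Lambda/\bar\rho(r)$, where $\rho_\Lambda=\Lambda c^2/8\pi G$ and $\bar\rho(r)$ is the mean density within $r$, the BH included. The repulsion makes the potential well shallower, so the same density profile is supported by slower stars with a higher phase-space density. This is the origin of the leading term in Eq.(\ref{log}).

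As an example take solar-type stars, $\eta=1$, $M=10^6M_\odot$ and $\Lambda=1.1\times10^{-52}\,\mathrm{m}^{-2}$. Let $r=0.43$ pc, the radius of influence for a velocity dispersion of $100\,\mathrm{km\,s^{-1}}$. For any host with $M_*(r)\leq M$, $R\leq10$ kpc and $v_*\leq10^3\,\mathrm{km\,s^{-1}}$ one has $\delta<10^{-3}$. Using $\omega^2(r,R)\geq2GM/[rR(r+R)]$ we get
\begin{equation}\label{num}
10^{-14}<\frac{F_\Lambda}{F_{\Lambda=0}}-1<10^{-5}.
\end{equation}
For comparison, the relative shift of the tidal radius is below $\lambda/\kappa\simeq8\times10^{-30}$.

\section{Refilling of the loss cone}

The cone is full only if stellar encounters replenish it fast enough. Let $\Delta J^2(r)$ be the mean square angular momentum acquired in one period of the radial orbit with apocentre $r$, and let $J_c(r)$ be the circular angular momentum at that energy. In the standard theory \cite{LS,CK,M} the flux at each energy is multiplied by a filling factor, which we take in the two-regime form
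\begin{equation}\label{p}
p(r)=\min\left\{1,\frac q\xi\right\},\qquad q=\frac{\Delta J^2}{J_{lc}^2},\qquad \xi=\ln\frac{J_c^2}{J_{lc}^2}.
\end{equation}
The argument below applies equally to any interpolation which is non-decreasing in $q$ and non-increasing in $\xi$. We again assume $\delta\leq1$, and treat the Coulomb logarithm $\ln\Lambda_C$ as a constant.

The transverse diffusion coefficient is \cite{RMJ}
\begin{equation*}
\langle\Delta v_\perp^2\rangle=\frac{2\Gamma}{v}\frac{dg}{dv},\qquad g(v)=\int f\,|\mathbf v-\mathbf v'|\,d^3v',\qquad\Gamma=4\pi G^2m_*^2\ln\Lambda_C .
\end{equation*}
At radius $u$ a Cartesian velocity component $v_1$ has the distribution $\varphi(v_1)=\pi Q(W_u+v_1^2)$. By Eq.(\ref{Q}), the density of stars with $|v_1|<y$ is
\begin{equation}\label{N}
N_u(y)=\frac2\pi\int_u^R\arcsin\left(\min\left\{1,\frac{y}{\sqrt{D(u,s)}}\right\}\right)|\nu'(s)|\,ds .
\end{equation}
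The length of a vector is twice the mean absolute value of its projection on a random direction. Therefore
\begin{equation*}
g(v)=2\int_0^1dt\int\varphi(v_1)\,|tv-v_1|\,dv_1,\qquad \frac{dg}{dv}=2\int_0^1t\,N_u(tv)\,dt .
\end{equation*}
Integrating $u^2\langle\Delta v_\perp^2\rangle$ over one period we obtain
\begin{equation}\label{DJ}
\Delta J^2(r)=8\Gamma\int_0^ru^2du\int_0^1t\,\frac{N_u(tv)}{v^2}\,dt,\qquad v=\sqrt{D(u,r)} .
\end{equation}

Now let $\lambda$ grow, so that $D$ decreases at fixed arguments. By Eq.(\ref{N}), $N_u(y)$ does not decrease at fixed $y$. Also $N_u(y)/y^2$ is a decreasing function of $y$, because $\varphi$ does not increase with $|v_1|$. Since $v$ decreases, $\Delta J^2$ increases. On the other hand $J_{lc}^2=r_t^2A$ decreases, since
\begin{equation*}
\frac{d\ln J_{lc}^2}{d\lambda}\leq\frac{r_t^3}{3GM}-\frac1{\omega^2(r_t,r)-\lambda}<0 .
\end{equation*}
So $q$ increases. Finally,
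\begin{equation*}
\frac{J_c^2}{J_{lc}^2}=\max_{r_t\leq u\leq r}\ \frac{u^2(r^2-u^2)}{r_t^2(r^2-r_t^2)}\cdot\frac{\omega^2(u,r)-\lambda}{\omega^2(r_t,r)-\lambda}.
\end{equation*}
At fixed $r_t$ this does not increase with $\lambda$, because $\omega^2(u,r)\leq\omega^2(r_t,r)$. Nor does it increase with $r_t$, because $r_t^2A$ is non-decreasing in $r_t$ by Eq.(\ref{est2}). Thus $\xi$ does not increase, and \emph{at every apocentre with $\delta\leq1$ the $\Lambda$-term raises the filling factor, unless the cone is already full}.

Consider now the rate limited by relaxation, $\mathcal F(r)=\int_r^Rp(s)\,|F'(s)|\,ds$, for two values $\lambda_1<\lambda_2$. Suppose that $p_1(s)$ is non-decreasing on $[r,R]$, as in the usual picture of a cone which is empty near the BH and full far from it. Using $p_2\geq p_1$, integration by parts and Eq.(\ref{up}), we find
\begin{equation}\label{relax}
\mathcal F_2\geq p_1(r)F_2(r)+\int_r^RF_2\,dp_1>p_1(r)F_1(r)+\int_r^RF_1\,dp_1=\mathcal F_1 .
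\end{equation}
Under this one additional condition the collisional rate also increases with $\Lambda$.

\section{Strong field}

From here on $G=c=M=1$. Consider the Kerr--de Sitter metric with spin $a$, and put
\begin{equation*}
\Sigma=r^2+a^2\cos^2\theta,\qquad\Delta=(r^2+a^2)(1-\lambda r^2)-2r,\qquad\Delta_\theta=1+\lambda a^2\cos^2\theta .
\end{equation*}
A timelike geodesic with energy $E$, axial angular momentum $L_z$ and Carter constant $K$ satisfies \cite{Car,HLKK}
\begin{align}
\Sigma^2\dot r^2&=(Er^2+ab)^2-\Delta\,(r^2+K),\label{rad}\\
K&=a^2\cos^2\theta+\Delta_\theta p_\theta^2+\frac{(b-aE\cos^2\theta)^2}{\Delta_\theta\sin^2\theta},\label{ang}
\end{align}
where $b=aE-(1+\lambda a^2)L_z$ and the normalization of time is fixed by Eq.(\ref{rad}). In Carter's frame the angular part of the four-velocity has the square $u_\perp^2=(K-a^2\cos^2\theta)/\Sigma$.

The constant-curvature part of the Riemann tensor adds $\lambda$ to every tidal eigenvalue. In Carter's frame the electric and magnetic parts of the Weyl tensor form the complex matrix $\Psi\,\mathrm{diag}(2,-1,-1)$, where stretching is counted as positive and $\Psi=I_1+iI_2=(r-ia\cos\theta)^{-3}$. A radial boost leaves this matrix unchanged. A transverse boost acts as a rotation by an imaginary angle and turns it into $\Psi(3e_ie_j-\delta_{ij})$, with $\mathbf e=(\sqrt{1+u_\perp^2},\,iu_\perp,\,0)$. The largest eigenvalue of the real part gives the stretching felt by the star,
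\begin{equation}\label{T}
T=\lambda+\frac{I_1}{2}+\frac32\sqrt{I_1^2(1+2u_\perp^2)^2+4I_2^2u_\perp^2(1+u_\perp^2)}\ \leq\ \lambda+\frac{2}{r^3}+\frac{3K}{r^5}.
\end{equation}
The inequality holds because the root is at most $|\Psi|(1+2u_\perp^2)$, with $|\Psi|\leq r^{-3}$ and $u_\perp^2\leq K/r^2$. It is an equality when $a\cos\theta=0$. For $\lambda=0$, $T$ is the eigenvalue of Marck's tensor \cite{Marck}.

Let first $a=0$, and consider test stars in the Schwarzschild--de Sitter metric with $\lambda<R^{-3}$. We now define $W=1-2/r-\lambda r^2$ and $w=E^2$, so that Eq.(\ref{D}) remains exact. A static observer measures the squared momentum $w/W-1$, and hence the proper density obeys Eq.(\ref{nu}) with $\nu$ replaced by $\nu W^{3/2}$; for the relativistic inversion see \cite{Fack,HP}.

A flare requires an angular momentum between the capture value $L_c$ and the disruption value $L_t$. With $S=L_t^2-L_c^2$, the full-cone flare rate per unit coordinate time is $4\pi^2fS\,dE$, so that $h=S/\sqrt w$. We replace $|\nu'|\,ds$ in Eq.(\ref{flux}) by $-d(\nu W^{3/2})$ and change the order of integration. The result is again Eq.(\ref{flux}), with the exact kernel
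\begin{equation}\label{ZGR}
\tilde Z(r,s)=W_s^{3/2}Z(r,s)-\frac32\int_r^sW_u^{1/2}Z(r,u)\,dW_u,
\end{equation}
where $Z$ is given by Eq.(\ref{Zgen}).

The two boundaries are parametrized by the pericentre $r_p$ at which $T=\kappa$, and by the radius $r_c$ of the unstable circular orbit:
\begin{align*}
L_t^2&=\frac{(\kappa-\lambda)r_p^5-2r_p^2}{3},& w&=W(r_p)\,\frac{1+(\kappa-\lambda)r_p^3}{3},\\
L_c^2&=\frac{r_c^2(1-\lambda r_c^3)}{r_c-3},& w&=\frac{W^2(r_c)}{1-3/r_c}.
\end{align*}
At $w=1$, $\lambda=0$ they reduce to the known values $r_c=4$ and $r_p=z$ (cf.\ \cite{SK}), where
\begin{equation}\label{z}
\kappa=\frac{2(z+1)}{z^3(z-2)},\qquad S=S_0=\frac{2(z-4)^2}{z-2}.
\end{equation}
We assume $z>4$, i.e.\ $\kappa<5/64$, which means that the BH is lighter than the Hills mass. Both $dw/dr_p$ and $dw/dr_c$ are non-zero at this point, so $h(w,\lambda)$ is smooth and positive near it.

Rescaling the integration variables in Eqs.(\ref{Zgen}),(\ref{ZGR}) to the unit interval shows that $\tilde Z=D^{-1/2}B(W_r,D,\lambda)$, where $B$ is smooth near $(1,0,0)$ and $B(1,0,0)=2S_0$. Now $1-W_r\leq3/r$, $D\leq2/r$ and $\lambda<r^{-3}$. For large $r$ the derivatives of $\ln B$ are therefore bounded, and $d\ln B/d\lambda=O(r^2+X)$. On the other hand $X/2D\geq\max\{r^3/2,\,Xr/4\}$. Consequently
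\begin{equation}\label{GR}
\frac{d\ln\tilde Z}{d\lambda}=\frac{1+O(1/r)}{2[\omega^2(r,s)-\lambda]},
\end{equation}
uniformly in $s$, $R$ and $\lambda$. Thus \emph{beyond a radius which depends only on $\kappa$, the relativistic flare rate increases with $\Lambda$ for every density profile}. It obeys Eq.(\ref{bounds}) with $\delta$ replaced by $C(\kappa)/r$.

\section{Rotating black holes}

For a rotating BH we use the customary approximation \cite{Kes,X1}, in which the stellar system is non-relativistic and the loss cone is that of parabolic Kerr orbits, $E=1$, $\lambda=0$. Then $h=S$ is a constant and
\begin{equation}\label{fact}
F(r)=2S\int_r^R\frac{|\nu'(s)|\,ds}{\sqrt{(s^2-r^2)[\omega^2(r,s)-\lambda]}},
\end{equation}
so that the spin and $\Lambda$ enter through separate factors. It remains to find $S$.

For these orbits $L^2=p_\theta^2+L_z^2/\sin^2\theta$ and $x=L_z/L$ are conserved, and Eqs.(\ref{rad}),(\ref{ang}) become
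\begin{equation}\label{Kerr}
\Sigma^2\dot r^2=2r^3-L^2r^2+2Kr-a^2L^2(1-x^2),\qquad L^2=K+2aLx-a^2 .
\end{equation}
The tide depends also on the value $\mu$ of $\cos\theta$ at pericentre. This value is not fixed by the integrals of motion, and in \cite{X1,X2} it is set to zero. For the rate, however, only its distribution is needed. By Liouville's theorem the flux per unit energy through the pericentre surface $p_r=0$ is $f\,d\theta\,dp_\theta\,d\phi\,dL_z$. With $L_z=L\sin\theta\cos\chi$ and $p_\theta=L\sin\chi$ this equals $f\,L\,dL\,d\chi\,d\mu\,d\phi$. Hence
\begin{equation}\label{avg}
S=\langle L_t^2-L_c^2\rangle,\qquad\langle x\rangle=0,\qquad\langle x^2\rangle=\langle\mu^2\rangle=\frac13,
\end{equation}
where the average is uniform in $\mu$ and $\chi$.

We expand in $a$ at fixed $z>4$. With $k=K/r^2$ and $\epsilon=a^2\cos^2\theta/r^2$ one has, to first order in $\epsilon$, $I_1=(1-6\epsilon)/r^3$, $I_2^2=9\epsilon/r^6$ and $u_\perp^2=k-(1+k)\epsilon$. Eq.(\ref{T}) gives
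\begin{equation}\label{Texp}
T=\frac{2+3k-3\gamma\epsilon}{r^3}+O(a^4),\qquad\gamma=\frac{5+8k+5k^2}{1+2k}.
\end{equation}
Along the orbit $(2+3k)/r^3$ has a non-degenerate maximum at pericentre. The term in $\epsilon$ displaces this maximum by $O(a^2)$, so the peak tide differs from the tide at pericentre only by $O(a^4)$. In $\gamma$ we may put $k=2/(z-2)$, which gives $\gamma=(5z^2-4z+8)/(z^2-4)$.

Define $K_t(r)=(\kappa r^5-2r^2)/3$ and $U(r)=(1-2/r)K_t-2r$. To second order, the conditions $T=\kappa$ and $\dot r=0$ are
\begin{equation}\label{sys}
K=K_t(r)+a^2\mu^2\gamma,\qquad
U(r)+\left(1-\frac2r\right)a^2\mu^2\gamma=-2aLx+a^2-\frac{a^2L^2(1-x^2)}{r^2}.
\end{equation}
At $r=z$ we have $U=0$, $K_t=L_0^2=2z^2/(z-2)$ and, with $n=z^2-2$,
\begin{equation*}
K_t'=\frac{2z(z+3)}{z-2},\quad K_t''=\frac{4(3z+4)}{z-2},\quad U'=\frac{2n}{z-2},\quad U''=\frac{4(3z^2-4)}{z(z-2)},\quad \beta\equiv\frac{K_t'}{U'}-1=\frac{3z+2}{n}.
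\end{equation*}
Put $r=z+ar_1+a^2r_2$ and $L_t^2=L_0^2+al_1+a^2l_2$. The first order of Eqs.(\ref{Kerr}),(\ref{sys}) gives $r_1=-2L_0x/U'$ and $l_1=-2L_0\beta x$. The second order gives
\begin{align*}
U'r_2&=1+2\beta x^2-\frac{2(1-x^2)}{z-2}-\frac12U''r_1^2-\frac{z-2}{z}\,\mu^2\gamma,\\
l_2&=K_t'r_2+\frac12K_t''r_1^2+\mu^2\gamma-2\beta x^2-1 .
\end{align*}
We eliminate $r_2$ and use $K_t''-(1+\beta)U''=-4(5z^2+2z-4)/[n(z-2)]$ to obtain
\begin{equation}\label{l2}
l_2=\frac{3z+2}{n}-\frac{2z(z+3)}{n(z-2)}(1-x^2)-\frac{2P(z)}{n^3}\,x^2-\frac{(z-4)\gamma}{n}\,\mu^2,
\end{equation}
where $P(z)=z^4-8z^3+6z^2+24z+8$.

The capture boundary is a double root of the cubic in Eq.(\ref{Kerr}). After division by $r$, its last term may be evaluated at the $a=0$ value $L^2/r=4$. The discriminant of the remaining quadratic vanishes when $L^4=16K-32a^2(1-x^2)$. This gives $L_c^2=16-8ax-a^2+O(a^3)$, in agreement with \cite{Will}.

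Odd powers of $a$ drop out of the average because of the symmetry $(a,L_z)\to(-a,-L_z)$. Eqs.(\ref{avg}),(\ref{l2}) then yield
\begin{equation}\label{spin}
S=\frac{2(z-4)^2}{z-2}+a^2H(z)+O(a^4),\qquad
H(z)=1+\frac23\left[\frac{5z^2-42z+4}{(z^2-2)(z^2-4)}-\frac{P(z)}{(z^2-2)^3}\right].
\end{equation}
For $z\geq4$ the first numerator is at least $-84.2$ and its denominator is at least $168$. Also $n^2-P=8z^3-10z^2-24z-4>0$, so the second fraction is below $1/14$. Hence $H>0.6$, and \emph{slow rotation increases the full-cone flare rate at every BH mass below the Schwarzschild Hills mass}.

Eq.(\ref{l2}) can be compared with the numerical boundary of \cite{X2} for a solar-type star, $M=10^7M_\odot$ and $a=0.99$, where $z\simeq13.8$. Setting $\mu=0$, as is done there, we get $-0.080$ and $0.0041$ for the first two Legendre coefficients of $L_t^2(x)/\langle L_t^2\rangle$. The values quoted in \cite{X2} are $-0.0797$ and $0.0041$.

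The term in $\mu^2$ matters for the mean of the disruption boundary. At large $z$ one has $\langle l_2\rangle\simeq8/(3z^2)$, whereas the equatorial approximation gives $5/(3z)$. In both cases most of $H$ comes from the shrinking of the capture region.

\section{Pulsars}

It was noted in \cite{SKG} that the Newtonian tidal radius of a pulsar lies inside the horizon of a massive BH. Eq.(\ref{T}) shows that this comparison does not by itself decide whether the pulsar survives, since the tide grows with $K$. For a fall along the axis of a Kerr BH a critical mass was obtained in \cite{LRS}. Here we bound $K$ for arbitrary inclination and $\Lambda\geq0$.

Let $0\leq a\leq1$, $r_+=1+\sqrt{1-a^2}$ and $r_0=(1+\sqrt{1+a})^2$, so that $4\leq r_0<\sqrt{34}$. Consider a star falling in from $r\geq r_0$ with $0<E\leq1-85\lambda$. The restriction is mild for stars bound to the BH, which in the weak field have $1-E^2\geq3\lambda^{1/3}$.

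Eq.(\ref{ang}) and the Cauchy--Schwarz inequality give
\begin{equation*}
|b|\leq aE\cos^2\theta+\sin\theta\sqrt{\Delta_\theta(K-a^2\cos^2\theta)}\leq\sqrt{K\,(E^2\cos^2\theta+\Delta_\theta\sin^2\theta)}\leq\sqrt K,
\end{equation*}
where the last step uses $E^2\leq1-\lambda a^2$. By the definition of $r_0$ one has $r_0^2-2r_0+a^2=(r_0+a)^2/2$. Thus $\Delta(r_0)=\zeta^2(r_0+a)^2/2$, with $1\geq\zeta\geq\zeta^2\geq1-68\lambda>1/5$. The star passes $r_0$, so Eq.(\ref{rad}) and $2(r_0^2+K)\geq(r_0+\sqrt K)^2$ require
\begin{equation}\label{pass}
\frac\zeta2\,(r_0+a)(r_0+\sqrt K)-Er_0^2-a\sqrt K\leq0 .
\end{equation}
The left side increases strictly with $\sqrt K$, since $\zeta>2/5$ and $r_0\geq4$. At $\sqrt K=r_0$ it equals
\begin{equation*}
r_0^2\left[1-E-(1-\zeta)\left(1+\frac a{r_0}\right)\right]\geq r_0^2\left[85\lambda-\frac54\cdot68\lambda\right]=0 .
\end{equation*}
Therefore $K\leq r_0^2$.

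The event horizon lies at $r\geq r_+$, because $\Delta(r_+)\leq0<\Delta(r_0)$. Inserting both bounds into Eq.(\ref{T}) and restoring the units, we conclude that \emph{the star reaches the horizon intact, whatever its inclination and angular momentum, if}
\begin{equation}\label{Ms}
M>M_s=\frac{c^3}{G}\sqrt{\frac{\tau(a)}{\kappa-\lambda}},\qquad\tau(a)=\frac{2}{r_+^3}+\frac{3r_0^2}{r_+^5}.
\end{equation}
The function $\tau$ grows from $7/4$ at $a=0$ to $53+36\sqrt2$ at $a=1$.

For $\Lambda=0$ the threshold cannot be improved. Retrograde equatorial parabolic orbits plunge for $|L_z|<2\sqrt{r_0}$ \cite{BPT}. Along them Eq.(\ref{T}) is an equality, and $K=(L_z-a)^2$ approaches $r_0^2$. Table \ref{tab1} lists $M_s$ for several mean densities.

\begin{table}[h]
\caption{The mass $M_s$ of Eq.(\ref{Ms}) for $\eta=1$, the star being treated as a test body. The densities of the named stars are taken from \cite{SKG}.}\label{tab1}
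\centering
\begin{tabular}{|l|c|c|c|}
\hline
Star & Density [kg m$^{-3}$] & $M_s/M_\odot$, $a=0$ & $M_s/M_\odot$, $a=1$\\
\hline
PSR J0348+0432 & $4.3\times10^{17}$ & $25$ & $1.9\times10^{2}$\\
White dwarf & $10^{9}$ & $5.1\times10^{5}$ & $3.9\times10^{6}$\\
Sun & $1.4\times10^{3}$ & $4.3\times10^{8}$ & $3.3\times10^{9}$\\
Sirius & $5.8\times10^{2}$ & $6.7\times10^{8}$ & $5.1\times10^{9}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

We obtained the disruption rate in $\Lambda$-gravity with a distribution function consistent with the stellar density. For any spherical isotropic system satisfying (i)--(iii), the $\Lambda$-term lowers the total full-cone flux and raises the flux from orbits extending beyond about $3r_t$. The increase is bounded on both sides by Eq.(\ref{bounds}). It persists for test stars in the Schwarzschild--de Sitter metric with direct capture, and under two-body relaxation provided that the filling factor does not decrease outwards.

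The effect is produced by the change of the stellar velocities far from the BH, and the shift of the tidal radius is negligible beside it. Even so, Eq.(\ref{num}) places it far below the accuracy of counts of disruption events. These statements compare systems of equal density profile; the influence of $\Lambda$ on the formation of the profile is a separate question.

The spin of the BH has a much larger effect. Its leading term, Eq.(\ref{spin}), includes the latitude of pericentre and is positive at all masses below the Schwarzschild Hills mass. Pulsars as dense as PSR J0348+0432 reach the horizon of any BH heavier than about $200M_\odot$ without disruption, for every spin $0\leq a\leq1$ and every inclination. Their use as clocks near the horizon, emphasized in \cite{SKG} for supermassive BHs, is therefore not prevented by tidal disruption at intermediate masses either.

\section{Data Availability Statement}
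The work is analytical and involves no data sets or simulations.

\end{document}
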